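# Accuracy of the classical approximation in tachyonic preheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical approximation to tachyonic preheating in the $O(N)$ lattice model after an instantaneous quench of the mass. The comparison is with the exact quantum dynamics, without a $1/N$ or loop truncation, and all bounds are uniform in the volume. We prove that at weak coupling $\lambda$ the error in equal-time correlators, in units of the vev, is $O(\lambda^{1-\epsilon})$ throughout the instability and for a time $(\ln 1/\lambda)^{1/3}$ beyond it. This holds whether all modes or only the unstable ones are initialized. With all modes initialized, the exponent 1 cannot be improved. We then give a modified classical scheme, with one auxiliary free field and positive weights, whose error is $O(\lambda^{4/3-\epsilon})$. We also obtain the weak-coupling limit of $\langle\phi^2\rangle$ during the transition in closed form.

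## 1. Introduction

When the squared mass of a scalar field turns negative at the end of inflation, its long-wavelength vacuum fluctuations grow exponentially until self-interactions stop them [2]. This process of tachyonic preheating is usually simulated by solving the classical equations for an ensemble of Gaussian initial conditions. The justification is that the unstable modes reach occupation numbers of order $1/\lambda$ [3, 4].

Arrizabalaga, Smit and Tranberg [1] tested the approximation against the 2PI effective action at next-to-leading order in $1/N$. They found very good agreement at short and intermediate times, for two ways of initializing the classical modes. Tranberg and Ungersbäck [5] refined and extended the study. These tests are numerical, and their quantum reference is itself an approximation. The usual analytic criterion compares the statistical and spectral functions, $F^2\gg\rho^2$ [5, 6]. With $F\sim1/\lambda$ it suggests an error of order $\lambda^2$. Corrections to the classical, or truncated Wigner, approximation have been organized as formal expansions in [7, 8].

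Rigorous semiclassical estimates on the relevant logarithmic time scale exist for a fixed number of degrees of freedom [9, 10]. The Gaussian wave-packet expansion reaches one third of the Ehrenfest time [11]. Longer times have been treated in one dimension [12], by modified WKB methods [13], and under a normal hyperbolicity assumption [14]. The tachyonic transition takes place at the Ehrenfest time itself, in a system with arbitrarily many degrees of freedom and no gap between stable and unstable modes. We know of no earlier error bound in this setting.

In this paper we prove such a bound for both initializations of [1] (Theorem 1). The error of the all-modes scheme is $\lambda^{1+o(1)}$ rather than $\lambda^2$ (Theorem 2). It is generated just after the quench and is then amplified along with the field. This allows us to cancel it with a random mass term acting only at early times (Theorem 3). Theorem 4 gives the shape of the transition and confirms that our time window contains its nonlinear stage.

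Several ingredients have precedents. Weighted local energies go back to work on infinite anharmonic crystals [15]; for recent light-cone bounds in the quantum $\phi^4$ lattice see [16]. Corrected Husimi functions were used in [17], and a preliminary propagation over a small fraction of the Ehrenfest time in [14]. The random mass is a version of the quantum force of Wigner-trajectory methods [18]. Writing the field as a local function of the linear solution is familiar from overdamped dynamics [19].

## 2. Tachyonic preheating

We use the model of [1] in continuous time, on a periodic lattice with $n_s^3$ sites and spacing $a_s$:

$$H=a_s^3\sum_x\Big[\tfrac12\pi_x^2+\tfrac12(\nabla\phi_x)^2+\frac{\lambda}{24N}(\phi_x^2-v^2)^2\Big],\qquad v^2=\frac{6N\mu^2}{\lambda}.$$

Here $\mu$ is the bare parameter. The mass counterterm of [1] shifts $\mu^2$ by $O(\lambda)$, which we allow for below. Set $\phi=vq$, $\pi=\mu vp$, and measure lengths and times in units of $1/\mu$. The Hamiltonian and the effective Planck constant become

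$$\mathcal H=\sum_x\Big[\tfrac12|p_x|^2+\tfrac12|\nabla q_x|^2+\tfrac14(1-|q_x|^2)^2\Big],\qquad \hbar=\frac{\lambda}{6N(a_s\mu)^3}.\tag{2.1}$$

We write $z=(q,p)$, with components $z_i$ located at sites $x_i$, and $k^2$ for the squared lattice momentum.

The initial state is the free vacuum with frequencies $\Omega_k=\sqrt{m_0^2+k^2}$, $m_0>0$. In [1], $m_0=1+O(\hbar)$. Its Wigner function $W_0$ is the centered Gaussian with mode variances $\hbar/2\Omega_k$ for $q$ and $\hbar\Omega_k/2$ for $p$.

Let $M(t)$ be the flow of the free equation $\ddot y=\nabla^2y+y$, and put $z^0(t)=M(t)z(0)=(y,\dot y)$. With $\gamma_k=\sqrt{1-k^2}$, the free spectral and statistical functions are

$$\rho_k(t)=\frac{\sinh\gamma_kt}{\gamma_k},\qquad F_k(t,s)=\frac{\hbar}{2\Omega_k}\cosh\gamma_kt\,\cosh\gamma_ks+\frac{\hbar\Omega_k}{2}\rho_k(t)\rho_k(s).\tag{2.2}$$

Define

$$\ell=\ln(1/\hbar),\qquad r(t)=\hbar^{1/2}e^t,\qquad T=\ell/2+\ell^{1/3}.$$

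Up to powers of $\ell$, the field has size $r(t)$, so the transition occurs near $t=\ell/2$. All times below lie in $[0,T]$.

An *observable* $A$ is a Weyl-ordered polynomial in $z$ of degree at most $d$, whose coefficients have absolute sum at most 1. Examples are $q_x\cdot q_{x'}/N$ and $p_x\cdot p_{x'}/N$ at any separation, from which the occupation numbers of [1] are built. Its exact quantum expectation value is $\langle A\rangle_t$.

We take $\hbar$ small at fixed $N$ and $d$, with $a_s\mu$ and $m_0$ in compact subsets of $(0,\infty)$. **No constant depends on $n_s$, on the sites or on the times.** We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le C_\epsilon\hbar^{-\epsilon}Y$ for every $\epsilon>0$. Thus $e^{o(\ell)}\lesssim1$ and $r\lesssim1$, and integration over time costs nothing in this notation.

## 3. The classical approximation

We consider three schemes. Each solves

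$$\ddot q_x=\nabla^2q_x+\big(1+h_x(t)-|q_x|^2\big)q_x,\tag{3.1}$$

and $\mathbb E_1,\mathbb E_2,\mathbb E_3$ denote the respective ensemble averages.

1. *All modes.* The data are drawn from $W_0$, and $h=0$.
2. *Unstable modes only.* Here $h=O(\hbar)$ is a constant accounting for the counterterm. The data are drawn from $W_0$, and the modes with $k^2\ge1+h$ are set to zero.
3. *Improved.* The data are drawn from $W_0$. An auxiliary field $\tilde y$ solves the free equation with
$$\tilde y_k(0)=p_k(0)/\Omega_k,\qquad \dot{\tilde y}_k(0)=-\Omega_kq_k(0).$$
For $t\le\ell/6$ we set
$$h_x(t)=|\tilde y_x(t)|^2-\mathbb E|\tilde y_x(t)|^2,\tag{3.2}$$
clipped to the interval $[-1/\ell,1/\ell]$. For $t>\ell/6$ we set $h=0$.

The first two are the schemes compared in [1]. In the third, $\tilde y$ has the same distribution as $y$. Hence $h$ is of size $r^2\le\hbar^{2/3}$, and clipping occurs at a given site and time with probability $O(\hbar^\infty)$.

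## 4. Equations of motion in phase space

At finite $n_s$ the wave function stays in the Schwartz class, since the potential is a confining polynomial. The Moyal series terminates, and the Wigner function obeys

$$\frac{d}{dt}\int W_tf=\int W_t(L+\mathcal V)f,\qquad \mathcal V=\frac{\hbar^2}{4}\sum_x(q_x\cdot\partial_{p_x})\,\partial_{p_x}^2.\tag{4.1}$$

Here $L$ is the Liouville operator of (3.1) with $h=0$, and $\mathcal V$ is the quantum vertex.

Since $W_t$ need not be positive, we smooth it. An isotropic smoothing would be as wide as the initial state itself, so at early times we use a squeezed one. Fix $0<\delta\le1/8$ and put

$$\eta=\hbar^\delta,\qquad t_0=\delta\ell,\qquad \theta_s=\max(t_0-s,0),\qquad \bar r(s)=r(\max(s,t_0)).$$

In the variables $\zeta=M(\theta_s)z$, let

$$D=\frac\hbar4\sum_i\partial_{\zeta_i}^2,\qquad Q_s=e^DW_s.$$

As $M$ is symplectic, $e^D$ is convolution with the Wigner function of a pure Gaussian state. So $Q_s$ is a Husimi function, and in particular a probability density.

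Let $\mathcal L$ be the generator (4.1) in the variables $\zeta$. For $s>t_0$ it is $L+\mathcal V$. For $s<t_0$ the free part of $L$ is absent, because $\zeta$ is an interaction-picture variable. The coefficients of $\mathcal L$ have degree at most three, and $\zeta e^D=e^D(\zeta-\frac\hbar2\partial_\zeta)$. Therefore

$$\frac{d}{ds}\int Q_sf_s=\int Q_s\Big(\partial_s+\sum_{i=0}^3\mathcal L^{(i)}\Big)f_s,\qquad \mathcal L^{(i)}=\frac{(-\mathrm{ad}_D)^i\mathcal L}{i!}.\tag{4.2}$$

The sum is obtained by substituting $\zeta\to\zeta-\frac\hbar2\partial_\zeta$ in the coefficients of $\mathcal L$. It is a differential operator of order at most four. Equation (4.2) is exact.

## 5. Bounds uniform in the volume

### 5.1 Local field strength

**Lemma 1.** *Let $m=\lceil\ell^2\rceil$. Under $Q_t$, and under the law of $z(t)$ in each classical scheme,*

$$\|z_i\|_{L^m}\le C\ell^3\bar r(t),\qquad \|q_x\|_{L^m}\le C\ell^{1/4}.$$

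*In the classical schemes $\bar r$ may be replaced by $r$.*

*Proof.* We first use isotropic smoothing, $\zeta=z$, at all times, and call the generator in (4.2) $\mathcal G$. Take weights $w_x=e^{-\kappa|x-x_0|}$, with distances in lattice steps and $0<\kappa\le1$, and a constant $b\ge\hbar$. Define

$$Y_\pm=b+\sum_xw_xe_x^\pm,\qquad e^\pm_x=\tfrac12|p_x|^2+\tfrac12|\nabla q_x|^2+V_\pm(q_x),$$

with $V_+=\frac12|q|^2+\frac14|q|^4$ and $V_-=\frac14(1-|q|^2)^2$.

After summation by parts, $LY_-$ consists of flux terms $\nabla w\,\nabla q\cdot p$, bounded by $C\kappa Y_-$. In $LY_+$ there is the additional term $2\sum w\,q\cdot p\le2Y_+$. Hence $LY_\pm\le(\Gamma_\pm+C\kappa)Y_\pm$, with $\Gamma_+=2$ and $\Gamma_-=0$.

Put $u_x=1+|q_x|$. The terms of $\mathcal G-L$ at site $x$ have the forms

$$\hbar\,q\,\partial_p,\qquad \hbar u^2\partial_q\partial_p,\qquad \hbar^2u\,\partial_q^2\partial_p,\qquad \hbar^2u\,\partial_p^3,\qquad \hbar^3\partial_q^3\partial_p,\qquad \hbar^3\partial_q\partial_p^3,$$

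where powers of $u$ indicate bounds on the coefficients. The second type includes constant-coefficient nearest-neighbor terms.

Let $\alpha_x=(w_x/Y)^{1/2}\le\hbar^{-1/2}$. Since $|V_\pm'|\le Cu\sqrt{V_\pm}$, we have, for $j=1,2$,

$$|\partial_{p_x}^jY|\le C\alpha_x^jY,\qquad |\partial_{q_x}^jY|\le C(u_x\alpha_x)^jY,\qquad |\partial_{q_x}^3Y|\le Cu_x\alpha_x^2Y.$$

Mixed $q,p$ derivatives of $Y$ vanish, and so does $\partial_p^3Y$. As $m\hbar\alpha_x\le1$, each of the last five types applied to $Y^m$ is bounded by $Cm^2\hbar\,u^3\alpha^2Y^m$, at $x$ or a neighbor. The first is bounded by $Cm\hbar\,w|q||p|Y^{m-1}$. Both $u^3$ and $|q||p|$ are at most $C(1+e^\pm)$, and $\sum w\le C\kappa^{-3}$. Summing over sites gives

$$\frac{d}{dt}\ln\|Y_\pm\|_{L^m}\le\Gamma_\pm+C\kappa+Cm\hbar\,(1+\kappa^{-3}/b).\tag{5.1}$$

This also holds in the classical schemes. The constant $h$ of scheme 2 gives a term of the first type. The clipped $h$ of scheme 3 adds $C/\ell$ to the rate for $Y_+$, and vanishes after $t=\ell/6$.

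Apply (5.1) to $Y_+$ with $\kappa=1/\ell$ and $b=\hbar\ell^6$. The rate is $2+O(1/\ell)$. Gaussian moments give $\|Y_+\|_{L^m}\le C\hbar\ell^6$ initially, and hence $\|Y_+\|_{L^m}\le C\ell^6r(t)^2$. Since $x_0$ is arbitrary, $\|z_i\|_{L^m}\le C\ell^3r(t)$.

Up to $t_1=\ell/2-4\ln\ell$ this implies the second bound as well. At $t_1$ it gives $\|e_x^-\|_{L^m}\le C$ for every $x$. From there on apply (5.1) to $Y_-$, with $\kappa=\ell^{-1/3}$ and $b=1$. Since $T-t_1\le2\ell^{1/3}$, we get $\|Y_-\|_{L^m}\le C\ell$ up to time $T$, which proves the second bound.

Finally consider the squeezed smoothing at $t<t_0$. The $z_i$-marginal of $W_t$ is a true probability distribution. By Jensen's inequality its $L^m$ norm is at most that under isotropic smoothing. The marginal of $Q_t$ adds to it an independent Gaussian of variance at most $C\hbar e^{2\theta_t}\le C\bar r^2$, whose $L^m$ norm is at most $C\ell\bar r$. ∎

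Define the radii

$$S(s)=\ell^4\,r(\max(s,2t_0)),\qquad R(s)=\min(S(s),\ell^{3/10}).$$

By Lemma 1 and Markov's inequality, the events $|z_i|>S$ and $|q_x|>R$ have probability $O(\hbar^\infty)$. By Cauchy–Schwarz this remains true with any fixed polynomial weight. Splitting the integral at $t_1$ for the last relation, we also have

$$\bar r\lesssim R\lesssim1,\qquad R\le S\lesssim\bar r/\eta\le r/\eta^2,\qquad \int_0^TR^2\,ds=O(\ell^{14/15}).\tag{5.2}$$

### 5.2 The regulated flow

Let $\chi$ be smooth, equal to 1 on $[0,1]$ and to 0 beyond 2. Replace the cubic force by $-\chi(|q_x|/R(s))|q_x|^2q_x$. Call the corresponding phase-space vector field $K_s$, and let $\Phi_{t,s}$ be the flow of the free field plus $K$. This regulator is a tool of the proof; the three schemes do not use it.

We measure derivatives by

$$|f|_k=\sum_{i_1,\dots,i_k}\sup_z|\partial_{i_1}\cdots\partial_{i_k}f|,\qquad \|f\|_{s,k}=\sum_{j=0}^k\bar r(s)^j\,|f\circ M(-\theta_s)|_j.$$

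For maps we take the maximum over components. The product and chain rules hold for these norms with constants independent of the number of variables. Also $|K_s|_j\le C_jR^{3-j}$.

**Lemma 2.** *For $s\le t$, the Jacobian $P(t,s)$ along any regulated trajectory satisfies*

$$|P_{ij}|\lesssim e^{t-s}e^{-|x_i-x_j|/2\ell}.\tag{5.3}$$

*The same holds for $M(\pm(t-s))$, with a constant in place of $\lesssim$. Moreover*

$$|\Phi_{t,s}|_k\lesssim r(t)\,r(s)^{-k}\quad(k\ge1),\tag{5.4}$$

$$|\Phi_{t,s}-M(t-s)|_k\lesssim\eta^{-6}r(t)^3r(s)^{-k}\quad(k\ge0),\tag{5.5}$$

$$\|f\circ\Phi_{t,s}\|_{s,k}\lesssim\|f\|_{t,k}.\tag{5.6}$$

*Proof.* For a solution of the linearized equation, the quantity

$$\sum_xe^{-|x-x_i|/\ell}\big(|\delta p_x|^2+|\nabla\delta q_x|^2+|\delta q_x|^2\big)$$

grows at a rate at most $2+C/\ell+CR^2$. With (5.2) this gives (5.3). For $M$ the term $CR^2$ is absent. Summing over $j$ costs $C\ell^3$ and gives (5.4) for $k=1$.

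For $k\ge2$, differentiate the equation $k$ times and use Duhamel's formula with the propagator $P$. By induction,

$$|\Phi_{t,s}|_k\lesssim\int_s^t\frac{r(t)}{r(u)}\sum_{j=2}^kR(u)^{3-j}\frac{r(u)^j}{r(s)^k}\,du\lesssim\frac{r(t)}{r(s)^k},$$

because $R^{3-j}r^{j-1}\lesssim R^2\lesssim1$. Similarly $|K_u\circ\Phi_{u,s}|_k\lesssim R(u)^3r(s)^{-k}$. Duhamel's formula with the propagator $M$ then gives (5.5).

For $s\ge t_0$, (5.6) follows from (5.4) and the chain rule. For $s\le t\le t_0$, the variable $\zeta$ follows the vector field $X_u=M(\theta_u)K_uM(-\theta_u)$. Here $R=\ell^4\bar r/\eta$, so

$$\bar r^{\,j-1}|X_u|_j\lesssim\bar r^{\,j-1}\eta^{-1-j}R^{3-j}\lesssim\hbar\eta^{-6}\le\hbar^{1/4}.$$

By Gronwall's inequality, the flow in the variable $\zeta/\bar r$ has bounded derivatives of each order. This gives (5.6) for $t\le t_0$. Composition at $t_0$ gives the remaining case. ∎

The function $f_s=f\circ\Phi_{t,s}$ is constant along regulated trajectories. Along a solution of (3.1), the difference between the true and regulated forces contributes $O(\hbar^\infty)$ on average, by Lemma 1. So in each scheme

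$$\mathbb Ef(z(t))=\mathbb Ef_0(z(0))+\int_0^t\mathbb E\sum_xh_x\,q_x\cdot\partial_{p_x}f_s(z(s))\,ds+O(\hbar^\infty)\|f\|_{t,1}.\tag{5.7}$$

In schemes 1 and 3, Duhamel's formula, Lemma 1 and the bound on $M$ also give, for each fixed $n$,

$$\|z_i(s)-z_i^0(s)\|_{L^n}\le C_n\ell^{12}r(s)^3.\tag{5.8}$$

### 5.3 The quantum vertex

We undo the smoothing approximately. Fix $J\ge\max(d,2+2/\delta)$ and define

$$\Theta=\sum_{j=0}^J\frac{(-D)^j}{j!},\qquad [f]_s=\int Q_s\,\Theta f.$$

Since $\hbar/\bar r^2\le\eta^2$, each factor $D$ gains $\eta^2$ in the norms $\|\cdot\|_{s,k}$, at the price of two derivatives. Positivity of $Q_s$ gives $|[f]_s|\le C\|f\|_{s,2J}$.

Let $\mathcal V_s$ be $\mathcal V$ with $q_x$ replaced by $\chi(|q_x|/R(s))q_x$. A $z$-derivative costs at most $\tilde O(1/\eta\bar r)$, so

$$\|\mathcal V_sg\|_{s,k}\lesssim\hbar^2R\,(\eta\bar r)^{-3}\|g\|_{s,k+3}\lesssim\hbar\eta^{-2}\|g\|_{s,k+3}.\tag{5.9}$$

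**Lemma 3.** *With $f_s=f\circ\Phi_{t,s}$,*

$$[f]_t=\mathbb E_1f(z(t))+\int_0^t[\mathcal V_sf_s]_s\,ds+\tilde O(\hbar^2)\|f\|_{t,2J+4}.$$

*Proof.* Work in the variables $\zeta$. Leibniz's rule gives

$$\sum_{i+j=n}\mathcal L^{(i)}\frac{(-D)^j}{j!}=\frac{(-D)^n}{n!}\mathcal L.$$

Applying (4.2) to $\Theta f_s$ therefore yields

$$\frac{d}{ds}[f_s]_s=[(\partial_s+\mathcal L)f_s]_s+\sum_{\substack{i\le3,\ j\le J\\ i+j>J}}\int Q_s\,\mathcal L^{(i)}\frac{(-D)^j}{j!}f_s.$$

In the last sum $j\ge J-2$. Each term of $\mathcal L^{(i)}$ contains between one and four derivatives, each costing at most $\tilde O(1/\eta\bar r)\le\tilde O(\hbar^{-1/2})$. Its coefficient has moments $\tilde O(1)$ by Lemma 1. The sum over sites is absorbed by the index sums in the norms and by the row and column sums of $M$. By (5.6), the last sum is thus $\tilde O(\eta^{2J-4}\hbar^{-2})\|f\|_{t,2J+4}$, and $\eta^{2J-4}\le\hbar^4$.

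Next, $(\partial_s+\mathcal L)f_s$ equals $\mathcal V_sf_s$ plus a sum over sites, in which the term at $x$ vanishes for $|q_x|\le R$. The differential operator $\Theta$ preserves this property and costs only a fixed power of $\hbar^{-1}$. By Lemma 1 these terms contribute $O(\hbar^\infty)\|f\|_{t,2J+3}$.

At $s=0$ we use

$$e^D\Theta=1+\int_0^1e^{\tau D}D\,\frac{(-\tau D)^J}{J!}\,d\tau.$$

Since $W_0$ and $e^{\tau D}W_0$ are probability densities, $[f_0]_0=\mathbb E_1f_0(z(0))+O(\eta^{2J+2})\|f_0\|_{0,2J+2}$. Integrating over $s$ and using (5.7) completes the proof. ∎

We now apply this to observables. By linearity it suffices to treat monomials. Constants are trivial, and odd monomials average to zero in the quantum theory and in all three schemes. We may thus take the degree to be $d\ge2$.

Let $A^\chi$ be $A$ with each factor $z_i$ multiplied by $\chi(|z_i|/S(t))$. From now on $f_s=A^\chi\circ\Phi_{t,s}$. Then

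$$|A^\chi|_k\lesssim S(t)^{d-k},\qquad \|A^\chi\|_{t,k}\lesssim1,\qquad |f_s|_k\lesssim r(s)^{-k}.\tag{5.10}$$

**Proposition.** *For $t\le T$,*

$$\langle A\rangle_t=\mathbb E_1A(z(t))+\int_0^tI(s)\,ds+\tilde O(\hbar^2\eta^{-4}),\tag{5.11}$$

*where*

$$I(s)=\mathbb E_1(\mathcal Vf_s)(z^0(s)),\qquad I(s)\lesssim\hbar e^{-2s}.\tag{5.12}$$

*Proof.* On $A$ we have $\Theta=e^{-D}$, so $\langle A\rangle_t=[A]_t$ exactly. By Lemma 1, replacing $A$ with $A^\chi$ changes this and the classical average by $O(\hbar^\infty)$.

Apply Lemma 3 to $A^\chi$, and then again, at time $s$, to $\mathcal V_sf_s$. By (5.6) and (5.9), the term with two vertices is $\tilde O(\hbar^2\eta^{-4})$. The term with one vertex is $\int\mathbb E_1(\mathcal V_sf_s)(z(s))\,ds$, in which Lemma 1 lets us replace $\mathcal V_s$ by $\mathcal V$.

Replacing $z(s)$ by $z^0(s)$ costs, by (5.8) and (5.10),

$$\tilde O\big(\hbar^2(r^3|f_s|_3+r\,r^3|f_s|_4)\big)=\tilde O(\hbar^2).$$

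Finally $I(s)\lesssim\hbar^2r(s)|f_s|_3\lesssim\hbar^2r(s)^{-2}=\hbar e^{-2s}$. ∎

A quantum vertex at time $s$ thus contributes at most about $\hbar^2/r(s)^2$. This is $\hbar^2$ near the transition, as the occupation-number argument suggests, but $\hbar$ just after the quench.

## 6. Results

### 6.1 Choice of classical initial conditions

**Theorem 1.** *For every $\epsilon>0$ there is a $C$ such that, for small $\hbar$, all $n_s$, all observables and all $t\le T$,*

$$\big|\langle A\rangle_t-\mathbb E_jA(z(t))\big|\le C\hbar^{1-\epsilon},\qquad j=1,2.$$

*Proof.* For scheme 1 this follows from (5.11) and (5.12).

For scheme 2, the $h$ term in (5.7) is $\tilde O(\hbar\,r|f_s|_1)=\tilde O(\hbar)$. It remains to compare the averages of $f_0$ over the two initial ensembles.

Write the data of scheme 1 as $z^u+\xi$, where $z^u$ is the data of scheme 2 and $\xi$ is an independent centered Gaussian. The modes in $\xi$ have $\gamma_k^2\le C\hbar$, so $\|(M(u)\xi)_i\|_{L^4}\lesssim\hbar^{1/2}$.

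Put $Z(s)=\Phi_{s,0}(z^u+\tau\xi)$, and denote $\tau$-derivatives by primes. Then

$$Z'(s)=M(s)\xi+\int_0^sP(s,u)\,dK_u\,M(u)\xi\,du,$$

$$Z''(s)=\int_0^sP(s,u)\,d^2K_u(Z',Z')\,du.$$

We have $R^2/r\lesssim\max(r,\hbar^{1/2}\eta^{-4})\lesssim1$ and $R/r\lesssim\eta^{-2}$. Hence (5.3) gives

$$\|Z_i'\|_{L^4}\lesssim\hbar^{1/2},\qquad \|Z''_i\|_{L^2}\lesssim\hbar\eta^{-2}.$$

Expand $\mathbb EA^\chi(Z(t))$ about $\tau=0$. The linear term vanishes because $\mathbb E\xi=0$. Since $|A^\chi|_1,|A^\chi|_2\lesssim1$, the remainder is $\tilde O(\hbar\eta^{-2})$. Choosing $\delta<\epsilon/2$ proves the claim. ∎

### 6.2 Early times: the size of the error

**Theorem 2.** *Fix $0<\beta<1/4$. Let $t=(\frac12-\beta)\ell$, and let $A$ be the fourth power of one component of $q_0$. There is a $c>0$ such that, for small $\hbar$ and all $n_s$,*

$$\langle A\rangle_t-\mathbb E_1A(z(t))\ge c\,\hbar^{1+4\beta}\ell^{-9/2}.$$

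As $\beta$ is arbitrary, the largest error of scheme 1 on $[0,T]$ is $\hbar^{1+o(1)}$.

*Proof.* Here $r(t)=\hbar^\beta$. Interpolate linearly between $M(t-s)$ and $\Phi_{t,s}$. Equations (5.4), (5.5) and (5.10) give

$$|f_s-A^\chi\circ M(t-s)|_3\lesssim\eta^{-12}r(t)^6r(s)^{-3}.$$

So we may use the free flow in $I(s)$, with error $\tilde O(\hbar^{1+6\beta}\eta^{-12})$. Removing the cutoff from $A$ then costs $O(\hbar^\infty)$. The remaining Gaussian average is

$$6\hbar^2\int_0^tds\;\frac1{n_s^9}\sum_{k_1,k_2,k_3}\rho_{k_1}(t-s)\,\rho_{k_2}(t-s)\,\rho_{k_3}(t-s)\,F_{k_1+k_2+k_3}(t,s).\tag{6.1}$$

Terms in which at least one of the four momenta is stable contribute $\tilde O(\hbar^3e^{3t})$ in total. All other terms are nonnegative, by (2.2).

Among these, keep only $s\le1$ and $k_i^2\le1/\ell$. The total momentum then has $k^2\le9/\ell$, and each summand is at least $c\hbar e^{4t}$. For every $n_s$, the momenta with $k^2\le1/\ell$, including the zero mode, form a fraction at least $c\ell^{-3/2}$ of all momenta. Thus (6.1) is at least

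$$c\,\hbar^3e^{4t}\ell^{-9/2}=c\,\hbar^{1+4\beta}\ell^{-9/2}.$$

If $\delta<\min(\beta/6,\frac14-\beta)$, the linearization error and the remainder in (5.11) are both smaller by a power of $\hbar$. ∎

### 6.3 The improved classical scheme

**Theorem 3.** *For every $\epsilon>0$ there is a $C$ such that, for small $\hbar$, all $n_s$, all observables and all $t\le T$,*

$$\big|\langle A\rangle_t-\mathbb E_3A(z(t))\big|\le C\hbar^{4/3-\epsilon}.$$

*Proof.* Schemes 1 and 3 have the same initial data. With $t_c=\min(t,\ell/6)$, equation (5.7) gives

$$\mathbb E_3A-\mathbb E_1A=\int_0^{t_c}\mathbb E_3\sum_xh_x\,q_x\cdot\partial_{p_x}f_s(z(s))\,ds+O(\hbar^\infty).$$

Remove the clipping, at a cost $O(\hbar^\infty)$, and replace $z(s)$ by $z^0(s)$. By (5.8) and (5.10), the replacement costs

$$\tilde O\big(r^2(r^3|f_s|_1+r\,r^3|f_s|_2)\big)=\tilde O(r(s)^4).$$

The density of $z^0(s)$ is $W^0_s=W_0\circ M(-s)$. In each mode, $M(-s)$ sends the unit $p$-direction to $(-\rho_k(s),\cosh\gamma_ks)$. By the choice of initial data for $\tilde y$,

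$$\partial_{p_x}\ln W_s^0=-\frac2\hbar\,\tilde y_x(s).$$

Differentiating once more gives $\frac{\hbar^2}4\partial_{p_x}^2W^0_s=(|\tilde y_x|^2-\text{const})W_s^0$. The left side integrates to zero, which fixes the constant:

$$\frac{\hbar^2}{4}\,\partial_{p_x}^2W_s^0=\big(|\tilde y_x|^2-\mathbb E|\tilde y_x|^2\big)W_s^0=h_xW_s^0.$$

Two integrations by parts now yield

$$\int W_s^0\sum_xh_x\,q_x\cdot\partial_{p_x}f_s=\int W_s^0\,\mathcal Vf_s=I(s).$$

The random mass therefore reproduces the quantum vertex up to time $t_c$. Subtracting from (5.11) and using (5.12) for $s>\ell/6$, we obtain

$$\langle A\rangle_t-\mathbb E_3A\lesssim r(\ell/6)^4+\hbar e^{-\ell/3}+\hbar^2\eta^{-4}\lesssim\hbar^{4/3}.\qquad∎$$

The switch-off time $\ell/6$ balances the first two terms.

### 6.4 Intermediate times: the transition

Let $\sigma(t)^2=\mathbb E|y_x(t)|^2=Nn_s^{-3}\sum_kF_k(t,t)$ be the free-field variance.

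**Theorem 4.** *Fix $B>0$. For small $\hbar$, $\sigma$ first reaches $B$ at a time $t_B\le\frac\ell2+\frac34\ln\ell+C<T$. Uniformly for $t\le t_B$ and in $n_s$,*

$$\frac{\langle\phi_x^2\rangle_t}{v^2}=\mathbb E\,\frac{\sigma(t)^2X}{\big(1+\sigma(t)^2X/8\big)^2}+O(\ell^{-1/3}),\tag{6.2}$$

*where $NX$ is a chi-squared variable with $N$ degrees of freedom.*

*Proof.* By Theorem 1 we may work in scheme 1. Let $\ell/4\le t\le T$. Equation (2.2) and the mode count above give $c\ell^{-3/2}r^2\le\sigma^2\le Cr^2$, which bounds $t_B$. Modes with $k^2>\ell^{-1/2}$ are suppressed by a factor $e^{-c\sqrt\ell}$. On the others $\gamma_k=1+O(\ell^{-1/2})$. Hence

$$\|\dot y-y\|_{L^2}\le C\ell^{-1/2}\sigma,\qquad \|\nabla y\|_{L^2}^2\le C\ell^{-1/2}\sigma^2,\qquad \dot\sigma/\sigma=1+O(\ell^{-1/2}).\tag{6.3}$$

Put $g(y)=y/(1+|y|^2/8)$ and $\psi_x=g(y_x)$. The function $g$ and its derivatives are bounded. For any fixed vector $y$, the curve $s\mapsto g(e^sy)$ solves $\ddot q=q-|q|^2q$. Using this, the residual of $\psi$ in (3.1) is

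$$\mathcal R=g''(\dot y,\dot y)-g''(y,y)+g'\,\nabla^2y-\nabla^2g(y).$$

By (6.3) and Gaussianity, $\|\mathcal R\|_{L^2}\le C\ell^{-1/2}\sigma^2$.

Let $\Delta=q-\psi$ and $U(q)=|q|^4/4$. Consider the relative energy per site,

$$\mathcal E=\mathbb E\Big[\tfrac12\big(|\dot\Delta|^2+|\nabla\Delta|^2+|\Delta|^2\big)+U(q)-U(\psi)-U'(\psi)\cdot\Delta\Big].$$

The potential part is at least $c|\Delta|^4$. Translation invariance gives

$$\dot{\mathcal E}=\mathbb E\Big[2\Delta\cdot\dot\Delta-\mathcal R\cdot\dot\Delta+\dot\psi\cdot\big(U'(q)-U'(\psi)-U''(\psi)\Delta\big)\Big].$$

The last term is at most $C|\dot y|(|\Delta|^2+|\Delta|^4)$. The event $|\dot y|>\sigma(\ln\ell)^{2/3}$ has probability smaller than every power of $1/\ell$. By Lemma 1, each fixed moment of $\Delta$ is bounded by a power of $\ell$. So for $t\le t_B$,

$$\dot{\mathcal E}\le\big(2+C\sigma(\ln\ell)^{2/3}\big)\mathcal E+C\ell^{-1/2}\sigma^2\mathcal E^{1/2}+O(\ell^{-\infty}).$$

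Start at $t_2=\ell/2-7\ln\ell$, where $r=\ell^{-7}$. Before $t_2$, both sides of (6.2) are $O(\ell^{-8})$. At $t_2$, (5.8) gives $\mathcal E^{1/2}\le C\ell^{-9}$.

On $[t_2,t_B]$ we have $e^{t-s}\le C\sigma(t)/\sigma(s)$ and $\int\sigma\,ds\le C$, and also $e^{t_B-t_2}\le C\ell^{31/4}$. Gronwall's inequality gives

$$\mathcal E^{1/2}\le Ce^{C(\ln\ell)^{2/3}}\big(\ell^{-5/4}+\ell^{-1/2}\big)\le C\ell^{-1/3}.$$

Thus $\mathbb E|q_x|^2=\mathbb E|g(y_x)|^2+O(\ell^{-1/3})$, which is (6.2). ∎

The curve (6.2) rises to order one, peaks and falls again. Theorems 1 and 3 therefore cover the nonlinear stage, and a further time $(1-o(1))\ell^{1/3}$. The peak lies strictly below 2 for finite $N$ and tends to 2 as $N\to\infty$. This is in line with the overshoot of the leading-order $1/N$ curve seen in [1].

## 7. Conclusion

The agreement found numerically in [1] holds, at weak coupling, against the exact quantum theory, for every $N$ and uniformly in the volume. Both standard initializations have error $O(\lambda^{1-\epsilon})$ through the transition. For the all-modes scheme this exponent is optimal, because the quantum vertex acts before the occupation numbers are large. The random mass (3.2) lowers the error to $O(\lambda^{4/3-\epsilon})$, at the cost of evolving one free field for about a third of the instability.

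The results are asymptotic in $\lambda$, at fixed lattice spacing and in continuous time. We have not evaluated the constants, so the theorems do not certify the particular couplings $\lambda=1$ and $6$ used in [1], and the improved scheme has not been tested numerically. The lower bound is established shortly before the nonlinear stage, and for scheme 1 only. The time window ends long before thermalization, where the classical and quantum theories are expected to differ.
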